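# Friction and logarithmic momentum kicks for a tracer particle in a dense three-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the motion of a tracer particle in a dense ideal Fermi gas in three dimensions, for an unscaled interaction and times of order one. Fast fluctuations of the gas give the tracer two independent Gaussian kicks of size $\sqrt{\ln k_F}$, where $k_F$ is the Fermi momentum. Between the kicks, slow fluctuations exert a linear friction force with an explicit coefficient. The same formula covers all weaker couplings, including the crossover to free motion. We derive it from the many-body Schrödinger equation, with error bounds uniform in the volume.

---

A particle in a homogeneous gas feels a constant average potential, so mean field theory predicts free motion. Whether this is correct depends on the fluctuations. Jeblick, Mitrouskas, Petrat and Pickl [1] argued that in a dense one-dimensional Fermi gas the fluctuations are too fast to transfer momentum, even when the coupling constant $\lambda$ does not decrease with the density. They later proved free motion for $\lambda=1$ in two dimensions and left three dimensions open [2].

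Two results in three dimensions come closest to ours. Mitrouskas and Pickl [3] proved decoupling for times of order one when $\lambda$ vanishes like a power of $k_F$, in particular for $\lambda=k_F^{-1/2}$. Hoang and Pickl [4] reached $\lambda=1$ by bosonization in a box of fixed size, but only for times of order $1/k_F$, during which the tracer does not move.

Our aim is to find the dynamics for $\lambda=1$ and times of order one, in the thermodynamic limit. We obtain it in closed form, for all $0<\lambda\le1$ and without a smallness assumption on the potential.

The physical mechanisms are known. Linear stopping in a degenerate gas goes back to Fermi and Teller [5], and the description of particle-hole pairs as an Ohmic bath to Guinea [6]. The logarithm is that of Anderson's orthogonality catastrophe [7,8]. It resembles the initial jolt in the linear Caldeira–Leggett model [9,10]. What is new here is the limit law for the fermionic model with a quantum tracer of finite mass, and its proof.

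## Microscopic model

The tracer and $N$ spinless fermions live on a three-dimensional torus of side $L$, with momentum lattice $\mathbb L=(2\pi/L)\mathbb Z^3$. With $P=-i\nabla_y$, the Hamiltonian is

$$H=P^2-\sum_{i=1}^N\Delta_{x_i}+\lambda\sum_{i=1}^Nv(x_i-y),\qquad 0<\lambda\le1. \tag{1}$$

Here $v$ is the periodization of a nonzero, real, radial Schwartz function, and $\hat v(q)=\int_{\mathbb R^3}v(x)e^{-iq\cdot x}dx$. Let $\Omega$ be the Slater determinant of all plane waves with $|p|\le k_F$, and set $\ell=\ln k_F$. The initial state is

$$\chi\otimes\Omega,\qquad \chi=e^{ip_0\cdot y}\chi_0,\qquad |p_0|\le\ell, \tag{2}$$

with a fixed normalized $\chi_0\in C_c^\infty(\mathbb R^3)$. The reduced density matrix of the tracer at time $t$ is $\mu_t$.

We fix $T>0$ and write $\langle q\rangle=(1+q^2)^{1/2}$. All estimates hold for $t\le T$, $k_F\ge k_0$ and $L\ge L_0(k_F)\ge k_F$. Constants, including $k_0$ and those in $\lesssim$, depend only on $v,\chi_0,T$ and on fixed exponents.

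## Effective description

For $q\in\mathbb L\setminus\{0\}$ and $r\in\mathbb R^3$ put

$$\nu_q=\frac{\hat v(q)^2}{16\pi^2L^3|q|},\qquad D(r)=\sum_q\nu_q(1-\cos q\cdot r),\qquad \eta=\frac{\lambda^2}{48\pi^3}\int_0^\infty q^3\hat v(q)^2dq. \tag{3}$$

These quantities are related by

$$\lim_{L\to\infty}\lambda^2\sum_q\nu_q\,q_aq_b=\frac{\eta}{2\pi}\delta_{ab}. \tag{4}$$

The effective dynamics has two ingredients. The first is the channel $\mathcal D$ that multiplies a kernel $\mu(y,y')$ by $e^{-\lambda^2\ell D(y-y')}$. It gives the tracer a random kick, composed of momenta $q$ with Poisson intensities $\lambda^2\ell\nu_q$.

The second is the damped flow $\dot y=2P$, $\dot P=-\eta P$. We describe it through the characteristic function

$$\hat\mu(\xi,r)=\operatorname{Tr}\mu\,O_{\xi,r},\qquad O_{\xi,r}=e^{i(\xi\cdot y+r\cdot P)},\qquad \xi\in\mathbb L,$$

on which it acts by replacing $r$ with

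$$r_t=e^{-\eta t}r+2\,\frac{1-e^{-\eta t}}{\eta}\,\xi. \tag{5}$$

A kick, followed by the damped flow and a second kick, gives

$$F_t(\xi,r)=e^{-\lambda^2\ell[D(r)+D(r_t)]}\,\hat\mu_0(\xi,r_t). \tag{6}$$

## Fluctuations

### Size of the fluctuations

A *pair* is $j=(k,p)\in\mathbb L^2$ with $|k|>k_F\ge|p|$. Its momentum, energy and coupling are

$$q_j=k-p,\qquad \omega_j=k^2-p^2,\qquad G_j=\lambda L^{-3}\hat v(k-p).$$

The variance of the potential is $\sum_jG_j^2$. Pairs with momentum $q$ and energy in $d\omega$ contribute $\lambda^2\nu_q\,\omega\,d\omega$ to it, up to energies of order $k_F|q|$ (see the Appendix). The variance is thus of order $\lambda^2k_F^2$.

In the heuristic picture of [1], a fluctuation of frequency $\omega$ acts for a time $1/\omega$. The squared momentum transfer is then of order $\lambda^2\int^{k_F}d\omega/\omega\approx\lambda^2\ell$. In three dimensions, every scale of frequencies contributes equally.

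### Slow and fast pairs

Set $\Lambda=\ell^{20}$ and $h=\ln\Lambda$. A pair is *slow* if $k^2\le k_F^2+\Lambda$ and $p^2\ge k_F^2-\Lambda$, and *fast* otherwise. Slow pairs have $\omega\le2\Lambda$ and fast pairs have $\omega>\Lambda$. Split $G=G^<+G^>$ accordingly, put $S=G^>/\omega$, and define

$$R_q(s)=\sum_{j:\,q_j=q}(G_j^<)^2e^{-i\omega_js},\qquad J_q(t)=\sum_{j:\,q_j=q}S_j^2e^{-i\omega_jt}.$$

Let $\theta(\omega)=\min\{\omega,2\Lambda-\omega\}_+$ and

$$R(s)=\int\theta(\omega)e^{-i\omega s}d\omega=\Big(\int_0^\Lambda e^{-i\epsilon s}d\epsilon\Big)^2,\qquad |R(s)|\lesssim\beta_s^2,\qquad \beta_s=\frac1{s+\Lambda^{-1}}.$$

**Lemma 1.** For each fixed $n$, with $\|\cdot\|$ the Euclidean norm over pairs,

$$\sum_q\langle q\rangle^n\sup_{s\le T}|R_q(s)-\lambda^2\nu_qR(s)|\le\lambda^2/k_F, \tag{7}$$

$$\sum_q\langle q\rangle^n|J_q(0)-\lambda^2\ell\nu_q|\lesssim\lambda^2h,\qquad \sum_q\langle q\rangle^n|J_q(t)|\lesssim\frac{\ell}{1+\Lambda t}, \tag{8}$$

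$$\|\langle q\rangle^nS/\omega^a\|\lesssim\Lambda^{-a}\ \ (a=1,2),\qquad \|\langle q\rangle^nG^</\omega^a\|\lesssim\Lambda^{1-a}\ \ (a=0,\tfrac12). \tag{9}$$

The proof is in the Appendix.

## Validity of the effective description

### Main result

**Theorem.** For $1/\ell\le t\le T$, $\xi\in\mathbb L$ and $r\in\mathbb R^3$,

$$|\hat\mu_t(\xi,r)-F_t(\xi,r)|\lesssim\lambda(|\xi|+|r|)\big(|p_0|+\sqrt\ell\big)^{1/2}(\ln\ell)^{3/2}+\ell^{-1}. \tag{10}$$

Moreover,

$$\big\|\mu_t-\mathcal D\big(e^{-itP^2}\mathcal D(\mu_0)e^{itP^2}\big)\big\|_{\rm tr}\lesssim\lambda^2\big(1+|p_0|+\lambda\sqrt\ell\big)(\ln\ell)^4+\ell^{-1}. \tag{11}$$

We draw three consequences, for fixed $t>0$ and with $L\to\infty$ taken before $k_F\to\infty$.

*Unscaled interaction.* Let $\lambda=1$ and $p_0=\sqrt\ell\,\bar p$. Evaluate (10) at $(\xi,r)/\sqrt\ell$. The error is $O(\ell^{-1/4}(\ln\ell)^{3/2})$, and by (4) the limit is $\exp[i\bar p\cdot r_t-\frac\eta{4\pi}(r^2+r_t^2)]$. Hence, in distribution,

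$$\frac{y}{\sqrt{\ln k_F}}\to2\,\frac{1-e^{-\eta t}}\eta(\bar p+\zeta),\qquad \frac{P}{\sqrt{\ln k_F}}\to e^{-\eta t}(\bar p+\zeta)+\zeta'. \tag{12}$$

Here $\zeta,\zeta'$ are independent centered Gaussian vectors with variance $\eta/2\pi$ per component. Even a tracer that starts at rest travels a distance of order $\sqrt{\ln k_F}$.

*Fast tracer.* For $\lambda=1$ and $\sqrt\ell\ll|p_0|\le\ell$, evaluate (10) at $(\xi,r)/|p_0|$. The kicks drop out, and the momentum equals $e^{-\eta t}p_0+o(|p_0|)$ in probability.

*Crossover.* If $p_0$ is bounded and $\lambda^2\ln k_F$ has a finite limit, the right side of (11) vanishes. The tracer then moves freely between two compound Poisson kicks, which disappear exactly when that limit is zero.

### Plan of the proof

We first replace pairs by bosons, using the map of Dyson and Usui [11]. Unlike the patch construction of [4,12], this involves no approximation of the kinetic energy. We then derive friction from the slow pairs with the pull-through formula [13]. Finally, we remove the fast pairs by a Gross transformation [14], which produces the two kicks.

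At fixed $L$, all vectors below have finite moments of energy and of pair number, which justifies the commutator computations.

### Replacing pairs by bosons

Introduce one boson mode $c_j$ per pair, with vacuum $|0\rangle$ and number operator $\mathcal N$. For a real function $f$ of pairs let $c(f)=\sum_jf_je^{iq_j\cdot y}c_j$, with adjoint $c^*(f)$. Set

$$H_f=\sum_j\omega_jc_j^*c_j,\qquad H_B=P^2+H_f+c(G)+c^*(G).$$

For a tuple $\mathbf j=(j_1,\dots,j_m)$, write $c_{\mathbf j}$ and $g_{\mathbf j}$ for products and $q_{\mathbf j}$ for the sum over its entries. The operators $b^*_{(k,p)}=a_k^*a_p$, built from the fermion modes $a_k$, commute. We can therefore define a linear map, acting trivially on the tracer, by

$$\iota\,c^*_{\mathbf j}|0\rangle=b^*_{\mathbf j}\Omega.$$

It is almost isometric on a class of vectors that we now describe. Write $A\prec B$ for $A\le C\ell^CB$, and put $d_p=1+\big||p|-k_F\big|$.

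- A kernel $M$ on $\mathbb L^2$ is *regular* if, for some $n_0$ and every $n$, $|M_{kp}|\prec L^{-3}\langle k-p\rangle^{-n}d_p^{n_0}$.
- It is *tame* if $(1+|k^2-p^2|)M_{kp}$ is regular.

Functions of pairs are regarded as kernels. For example, $G_{kp}=\lambda L^{-3}\hat v(k-p)$ is regular on all of $\mathbb L^2$, while $S$ and $G^<$ are tame.

**Lemma 2.**

1. A regular kernel is $k_F$ times a tame one.
2. The operator product of a regular and a tame kernel, in either order, is $k_F^{-1}$ times a regular one. The product of two tame kernels is $k_F^{-1}$ times a tame one.
3. A tame function $g$ of pairs satisfies $\|g\|\prec1$ and $\|g\|_{\rm op}\prec k_F^{-1}$.

This is also proved in the Appendix.

Let $P_{\rm tot}=P+\sum_jq_jc_j^*c_j$. A vector $\Theta$ is *tame* if for each multi-index $\alpha$ there is a tame $g\ge0$ with

$$\|c_{\mathbf j}P_{\rm tot}^\alpha\Theta\|\prec g_{\mathbf j} \tag{13}$$

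uniformly over all tuples $\mathbf j$, including the empty one.

**Lemma 3.** Consider an operator

$$\sum_{\mathbf i,\mathbf i'}\kappa(\mathbf i,\mathbf i')\,e^{i(q_{\mathbf i'}-q_{\mathbf i})\cdot y}\,c^*_{\mathbf i}c_{\mathbf i'}$$

with tuples of fixed lengths. Suppose that for every tame $g\ge0$ there is a tame $g'$ with $\sum_{\mathbf i'}|\kappa(\mathbf i,\mathbf i')|g_{\mathbf i'}\prec g'_{\mathbf i}$. Then the operator preserves tameness. So do $P$ and $W=e^{c(S)-c^*(S)}$.

*Proof.* The operator commutes with $P_{\rm tot}$, so we may take $\alpha=0$. Let $n$ and $m$ be the lengths of $\mathbf i$ and $\mathbf j$. Moving $c_{\mathbf j}$ through $c_{\mathbf i}^*$ gives at most $(m+1)^n\le2^{nm}$ patterns of contractions.

Bound the remaining creation operators by

$$\Big\|\sum_{\mathbf i}c^*_{\mathbf i}\Theta_{\mathbf i}\Big\|^2\le\sum_{\mathbf i}\|(\mathcal N+n)^{n/2}\Theta_{\mathbf i}\|^2.$$

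Factorial moments of $\mathcal N$ are sums of squares of the norms in (13), and $\|g\|,\|g'\|\prec1$. This gives (13) with $2^n(g+g')$.

The claim for $P=P_{\rm tot}-\sum q_jc_j^*c_j$ follows. For $W$, which also commutes with $P_{\rm tot}$, use $c_jW=W(c_j-S_je^{-iq_j\cdot y})$. ∎

**Lemma 4.** If $\Theta$ is tame and $O$ is a bounded tracer operator, then

$$|\langle\iota\Theta,O\iota\Theta\rangle-\langle\Theta,O\Theta\rangle|\prec k_F^{-2}\|O\|.$$

*Proof.* By Wick's rule, $\langle b^*_{\mathbf j}\Omega,b^*_{\mathbf j'}\Omega\rangle$ is a determinant in the particle momenta times a determinant in the hole momenta. On the $n$-boson sector this gives $\iota^*\iota=\sum_\pi\operatorname{sgn}(\pi)\,\pi$, where $\pi$ permutes the $n$ particle momenta and leaves the holes in place.

Sort the permutations by the number $m$ of points they move. The difference to be estimated becomes

$$\sum_{m\ge2}\frac1{m!}\sum_{\pi}\operatorname{sgn}(\pi)\sum_{\mathbf j}\langle c_{\mathbf j}\Theta,O\,c_{\pi\mathbf j}\Theta\rangle,$$

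where $\pi$ now runs over permutations of $m$ points without fixed points. Insert (13). A cycle of length $l$ contributes $\operatorname{tr}(g^Tg)^l\le\|g\|_{\rm op}^{2l-2}\|g\|^2$. By the exponential formula for cycles and Lemma 2, the sum is

$$\prec\|O\|\Big[\exp\Big(\sum_{l\ge2}\tfrac1l\|g\|_{\rm op}^{2l-2}\|g\|^2\Big)-1\Big]\prec k_F^{-2}\|O\|.\qquad∎$$

**Proposition 5.** Suppose that $\Xi(t)$ and $\mathrm{Res}(t)=(H_B-i\partial_t)\Xi(t)$ are tame, uniformly on $[0,T]$. Then, for some real $e$,

$$\|e^{-itH}\iota\Xi(0)-e^{-iet}\iota\Xi(t)\|\le\int_0^t\|\mathrm{Res}(s)\|ds+k_F^{-1/2}.$$

*Proof.* For a kernel $M$ put $(M_y)_{kp}=M_{kp}e^{-i(k-p)\cdot y}$ and

$$\mathbb B(M)=\sum_{k,p}(M_y)_{kp}a_k^*a_p-\sum_{|p|\le k_F}M_{pp}.$$

After subtracting a constant, $H=P^2+H_{\rm gas}+\mathbb B(G)$, where the kinetic excitation energy satisfies $H_{\rm gas}\iota=\iota H_f$.

Label the blocks outside and inside the Fermi ball by $+$ and $-$, and let $\mathbf c$ be the matrix $(c_{(k,p)})$. Then

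$$\mathbb B(M)\iota=\iota\Big(\operatorname{tr}(M_y^{-+}\mathbf c)+\sum_jc_j^*\big[M_y^{+-}+M_y^{++}\mathbf c-\mathbf cM_y^{--}-\mathbf cM_y^{-+}\mathbf c\big]_j\Big). \tag{14}$$

It suffices to check this on $e^{\sum f_jc_j^*}|0\rangle$. As a matrix, $f^2=0$, so $\iota$ maps this vector to $\Gamma(1+f)\Omega$, where $\Gamma$ denotes second quantization. Now use $d\Gamma(M_y)\Gamma(1+f)=\Gamma(1+f)\,d\Gamma\big((1-f)M_y(1+f)\big)$ and apply it to $\Omega$.

Let $\mathcal T$ be the class of images under $\iota$ of tame vectors. Its elements have norm $\prec1$. By (14) and Lemmas 2 and 3, $\mathbb B(M)\mathcal T\subset\mathcal T$ for tame $M$. If $M$ is also block diagonal, then $\mathbb B(M)\mathcal T\subset k_F^{-1}\mathcal T$.

In particular, $G^d=G^{++}+G^{--}$ satisfies $\mathbb B(G^d)\mathcal T\subset\mathcal T$. For $M=G$, the last term in (14) gains a factor $k_F^{-1}$, because $g|G|g$ is $k_F^{-1}$ times a tame kernel. Thus

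$$(H-i\partial_t)\iota\Xi\in\iota\,\mathrm{Res}+\mathbb B(G^d)\iota\Xi+k_F^{-1}\mathcal T. \tag{15}$$

We remove the middle term with a corrector. Let $\sigma$ be entrywise multiplication by $\omega/(1+\omega^2)$, where $\omega=k^2-p^2$, and set

$$Z_1=-\sigma G^d,\qquad Z_2=-\sigma[G,Z_1],\qquad Y=\mathbb B(Z_1+Z_2).$$

Then

$$[H,Y]=[P^2,Y]-\mathbb B(G^d)+\mathbb B(Z')+e_1,\qquad Z'=\frac{G^d+[G,Z_1]}{1+\omega^2}+[G,Z_2].$$

The constant $e_1=\operatorname{tr}(G^{-+}Z_2^{+-}-Z_2^{-+}G^{+-})$ is real.

By Lemma 2, $Z_1$ is tame and block diagonal, $k_FZ_2$ is tame, and $|e_1|\prec1$. Likewise, $Z'$ is a tame block diagonal kernel plus $k_F^{-1}$ times a tame one. Hence $Y$, $[P^2,Y]$ and $\mathbb B(Z')$ all map $\mathcal T$ into $k_F^{-1}\mathcal T$. Together with (15),

$$(H-e_1-i\partial_t)(1+Y)\iota\Xi\in\iota\,\mathrm{Res}+k_F^{-1}\mathcal T.$$

Duhamel's formula and Lemma 4 finish the proof. ∎

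### Slow pairs: friction

On the Fock space of slow pairs, let

$$H_<=P^2+H_f^<+c(G^<)+c^*(G^<),\qquad \mathcal M=P^2+H_f^<+\Lambda.$$

For $Q\in\mathbb L$ put $\chi_Q=e^{-iQ\cdot y}\chi$, $u=1+|p_0|+|Q|$ and $\varphi_Q(t)=e^{-itH_<}\chi_Q\otimes|0\rangle$.

**Proposition 6.** Write $\varphi=\varphi_Q(t)$, $\bar u=u+h^3$ and $z=|\xi|+|r|$. Then

$$\|\langle P\rangle\varphi\|\lesssim\bar u,\quad \|c(qG^<)\varphi\|\lesssim h\bar u,\quad \|\mathcal M\varphi\|\lesssim u^2+\Lambda,\quad \|\langle P\rangle^2\varphi\|^2\lesssim\bar u(u^2+\Lambda)^{3/2}, \tag{16}$$

$$|\langle\varphi,O_{\xi,r}\varphi\rangle-\langle\chi_Q,O_{\xi,r_t}\chi_Q\rangle|\lesssim\lambda^2z\big(h^{3/2}\bar u^{1/2}+u^2/\Lambda\big)+\lambda^2z^2\bar u, \tag{17}$$

$$\big\|\operatorname{Tr}_{\rm bos}|\varphi\rangle\langle\varphi|-e^{-itP^2}|\chi_Q\rangle\langle\chi_Q|e^{itP^2}\big\|_{\rm tr}\lesssim\lambda^2h\bar u. \tag{18}$$

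*Proof. Step 1: energy bounds.* By (9) and the Cauchy–Schwarz inequality, both $c$ and $c^*$ satisfy

$$\|c^\#(\langle q\rangle^nG^<)\Theta\|\lesssim\Lambda^{1/2}\|(H_f^<+\Lambda)^{1/2}\Theta\|. \tag{19}$$

So for large $C_0$, the operators $\mathcal E=H_<+C_0\Lambda$ and $\mathcal M$ define equivalent norms, as do their square roots. Conservation of $\mathcal E$ gives $\|\mathcal M\varphi\|\lesssim u^2+\Lambda$ and

$$\|\mathcal MP\varphi\|\lesssim\|P\mathcal E\varphi\|+\|[\mathcal E,P]\varphi\|\lesssim\|\mathcal E^{3/2}\varphi\|\lesssim(u^2+\Lambda)^{3/2}. \tag{20}$$

In particular, $U=h^3+\sup_{t\le T}\|\langle P\rangle\varphi(t)\|$ is finite.

*Step 2: a balance equation.* Let $\varphi^{q,s}(t)$ be the solution to which the kick $e^{-iq\cdot y}$ is applied at time $s$. Since $[c_j,H_<]=\omega_jc_j+G_je^{-iq_j\cdot y}$, we have the pull-through formula

$$c_j\varphi(t)=-iG_j\int_0^te^{-i\omega_js}\varphi^{q_j,t-s}(t)\,ds. \tag{21}$$

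Kicks commute with $c_j$ and with each other, so (21) also holds for solutions that have already been kicked. Put

$$K_q(t)=\int_0^tR_q(s)\,e^{iq\cdot y}\varphi^{q,t-s}(t)\,ds,\qquad \delta_qO=e^{iq\cdot y}Oe^{-iq\cdot y}-O.$$

Let $\varphi,\varphi'$ be two such solutions and $O$ a tracer operator. Let annihilation operators act to the right and creation operators to the left. Then (21) gives, between kicks,

$$\frac d{dt}\langle\varphi,O\varphi'\rangle=\langle\varphi,(\partial_tO+i[P^2,O])\varphi'\rangle+\sum_q\big(\langle\varphi,(\delta_qO)K_q'\rangle+\langle K_q,(\delta_qO)\varphi'\rangle\big). \tag{22}$$

Define $E_q=2q\cdot P-q^2=-\delta_qP^2$ and $\gamma_t(E)=\int_0^tR(s)e^{isE}ds$. The decay of $R$ and Fourier inversion give

$$\operatorname{Re}\gamma_t(E)=\pi\theta(E)+O(\beta_t),\qquad |\partial_E\gamma_t|\lesssim h,\qquad \int_0^T\beta_t\,dt\lesssim h. \tag{23}$$

Also $\|\partial_s\varphi^{q,s}(t)\|=\|E_q\varphi(s)\|$. With (7) and $\int_0^Ts|R(s)|ds\lesssim h$, this yields

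$$K_q=\lambda^2\nu_q\gamma_t(0)\varphi+K_q^{(1)},\qquad \sum_q\langle q\rangle^n\|K_q^{(1)}\|\lesssim\lambda^2h\sup_{s\le t}\|\langle P\rangle\varphi(s)\|. \tag{24}$$

The same holds for kicked solutions. The imaginary part of $\gamma_t(0)$ cancels in (22), and its real part is $O(\beta_t)$.

*Step 3: short flights are almost free.* Let $\varphi'=\varphi^{q,t_0}$. Let $U'$ be the supremum of $\|\langle P\rangle\varphi'\|$ up to time $\min\{T,t_0+c_0/h\}$, which is finite by energy conservation. Equations (22) and (24) with $O=P^2$ give

$$U'^2\le(U+|q|)^2+ChU'+Cc_0U'^2.$$

For small $c_0$, therefore, $U'\lesssim U+|q|$.

For $0\le\tau=t-t_0\le c_0/h$, take $O=e^{-i\tau P^2}e^{iq\cdot y}e^{i\tau P^2}$ and $m(\tau)=\langle\varphi,O\varphi'\rangle$. Then $m(0)=1$, the first term of (22) vanishes, and $\delta_{q'}O=(e^{2i\tau q\cdot q'}-1)O$.

Since $\nu_{q'}$ is even, the scalar part of (24) contributes $O(\beta_t\tau^2q^2)=O(\tau q^2)$ to $\dot m$. The remainder contributes $O(\tau|q|h(U+|q|))$. Hence

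$$\|O\varphi'-\varphi\|^2\le2|1-m|\lesssim\tau^2\langle q\rangle^2hU.$$

Applying the unitary $e^{iq\cdot y}O^*=e^{i\tau E_q}$, we find

$$\|e^{iq\cdot y}\varphi^{q,t-\tau}(t)-e^{i\tau E_q}\varphi(t)\|\lesssim\tau\langle q\rangle(hU)^{1/2}.$$

For $\tau>c_0/h$ this is trivially true, because $U\ge h$. Inserting it into $K_q$ improves (24) to

$$K_q=\lambda^2\nu_q\gamma_t(E_q)\varphi+K_q^{(2)},\qquad \sum_q\langle q\rangle^n\|K^{(2)}_q\|\lesssim\lambda^2h^{3/2}U^{1/2}. \tag{25}$$

*Step 4: moments.* Use (25) in (22) with $O=P^2$. The main term is $-2\pi\lambda^2\sum_q\nu_q\langle\varphi,E_q\theta(E_q)\varphi\rangle$, which is nonpositive. Therefore

$$U^2\lesssim\bar u^2+hU+h^{3/2}U^{3/2},$$

and so $U\lesssim\bar u$. This is the first bound in (16).

The second follows from (24), because $c(qG^<)\varphi=-i\sum_qqK_q$ and the scalar part drops out by parity. The third is in Step 1. The last follows from (20) and $\|\langle P\rangle^2\varphi\|^2\le\|\langle P\rangle\varphi\|\,\|\langle P\rangle^3\varphi\|$.

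*Step 5: friction.* Take $O=O_{\xi,\rho(s)}$, where $\dot\rho=\eta\rho-2\xi$ and $\rho(t)=r$. Then $\rho(0)=r_t$ and $|\rho|\lesssim z$. Moreover,

$$\partial_sO+i[P^2,O]=\eta\rho\cdot\nabla_\rho O,\qquad \nabla_\rho O=\tfrac i2\{P,O\},\qquad \delta_qO=(e^{-iq\cdot\rho}-1)O.$$

By (25), up to an error $O(\lambda^2zh^{3/2}\bar u^{1/2})$, the sum in (22) at time $s$ equals

$$\lambda^2\sum_q\nu_q(e^{-iq\cdot\rho}-1)\big\langle\varphi,\big(\{O,\operatorname{Re}\gamma_s(E_q)\}+i[O,\operatorname{Im}\gamma_s(E_q)]\big)\varphi\big\rangle.$$

Conjugation by $O$ shifts $P$ by $\xi$. By (23), the commutator thus contributes $O(\lambda^2z^2h)$. In the anticommutator we use

$$\operatorname{Re}\gamma_s(E_q)=\pi(2q\cdot P)_++O(\beta_s+q^2+E_q^2/\Lambda),\qquad e^{-iq\cdot\rho}-1=-iq\cdot\rho+O(q^2z^2).$$

By (16), these remainders contribute $O(\lambda^2z(\beta_s+1+u^2/\Lambda)+\lambda^2z^2\bar u)$.

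By parity and (4), what is left equals $-\frac{i\eta}2\rho\cdot\langle\varphi,\{P,O\}\varphi\rangle$, up to a finite-size error that fits within the preceding bound for large $L$. This cancels the first term of (22). Integration over $s$ proves (17).

Finally, let $O$ be a bounded operator evolving with $\partial_tO+i[P^2,O]=0$. By (24), the right side of (22) is $O(\lambda^2\|O\|(\beta_t+h\bar u))$. This proves (18). ∎

### Fast pairs: the two kicks

Let $H_0=H_<+H_f^>$ and $\Phi(t)=e^{-itH_0}W^*\chi\otimes|0\rangle$. The vector $W^*\chi\otimes|0\rangle$ is a coherent state of fast bosons. Hence the component of $\Phi(t)$ with fast bosons $\mathbf j=(j_1,\dots,j_n)$ is

$$\frac{e^{-\|S\|^2/2}}{\sqrt{n!}}\prod_{i=1}^n\big(S_{j_i}e^{-i\omega_{j_i}t}\big)\,\varphi_Q(t),\qquad Q=q_{\mathbf j}. \tag{26}$$

The squared coefficients define a probability law, with expectation $\mathbb E$. Under it, $Q$ is compound Poisson with intensities $J_q(0)$. By (8),

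$$\mathbb E(n+|Q|)^m\lesssim\ell^m,\qquad \mathbb E|Q|^2\lesssim\lambda^2\ell. \tag{27}$$

Let $\Phi^q$ denote $\Phi$ with $\chi$ replaced by $e^{-iq\cdot y}\chi$. For fast $j$,

$$c_j\Phi(t)=S_je^{-i\omega_jt}\Phi^{q_j}(t). \tag{28}$$

Iterating (21) and (28) gives (13) with $g=|S|+T|G^<|$. Here we use that $P_{\rm tot}$ commutes with $W$ and $H_0$, and that $\|P^\alpha\chi\|\prec1$. So $\Phi(t)$ is tame.

**Proposition 7.** For some real $e$,

$$\|e^{-itH}\chi\otimes\Omega-e^{-iet}\iota W\Phi(t)\|\lesssim\ell^{-1}.$$

*Proof.* Put $A^-=c(qS)$ and $A^+=c^*(qS)$. Since $\sum_jq_jS_j^2=0$, we have $W^*PW=P+A^++A^-$. Normal ordering gives $W^*H_BW=H_0+e_0+I$, with $e_0$ real, $I=I^++I^-$ and

$$I^+=2A^+\cdot P-c^*(q^2S)+A^+\cdot A^+,\qquad I^-=(2P+2A^++A^-)\cdot A^--c(q^2S).$$

We cancel $I^+$ with the corrector $X=-2c^*(qS/\omega)\cdot P+X_0$, where

$$X_0=c^*(q^2S/\omega)+\sum_{j,j'}\frac{q_j\cdot q_{j'}\,S_j\,(2G^<_{j'}/\omega_j-S_{j'})}{\omega_j+\omega_{j'}}\,e^{-i(q_j+q_{j'})\cdot y}c_j^*c_{j'}^*.$$

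The commutator $[c(G^<),X_0]$ vanishes by the symmetry $j'\mapsto-j'$. Using $[c(G^<)+c^*(G^<),P]=c^*(qG^<)-c(qG^<)$, we obtain

$$[H_0,X]+I^+=[P^2,X]+2c^*(qS/\omega)\cdot c(qG^<).$$

Thus $\Xi=e^{-ie_0t}W(1+X)\Phi$ has the residual

$$\mathrm{Res}=e^{-ie_0t}W\big([P^2,X]+IX+2c^*(qS/\omega)\cdot c(qG^<)+I^-\big)\Phi. \tag{29}$$

Both $\Xi$ and $\mathrm{Res}$ are tame by Lemma 3.

Let $\mathcal N_+$ be one plus the number of fast bosons. By (8) and (9),

$$\|I\Theta\|\lesssim\ell\,\|\mathcal N_+\langle P\rangle\Theta\|,\qquad \|\mathcal N_+c^*(\langle q\rangle^nS/\omega)\Theta\|\lesssim\Lambda^{-1}\|\mathcal N_+^2\Theta\|.$$

Furthermore, $X_0$ and its $y$-derivatives satisfy

$$\|\mathcal N_+X_0\Theta\|\lesssim\ell^{1/2}\Lambda^{-3/2}\|\mathcal N_+^2\mathcal M^{1/2}\Theta\|.$$

Indeed, the purely fast terms have kernels of norm $\lesssim\ell^{1/2}/\Lambda$, and $\mathcal M\ge\Lambda$. The mixed kernel is bounded by $2|q_jS_j/\omega_j^2|\,|q_{j'}G^<_{j'}|$, so (9) and (19) apply to it.

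Combining these bounds with (16), (26) and (27),

$$\|\mathcal N_+\langle P\rangle X\Phi\|+\|[P^2,X]\Phi\|\lesssim\frac{\|\mathcal N_+^2\langle P\rangle^2\Phi\|}{\Lambda}+\frac{\ell^{1/2}\|\mathcal N_+^2\mathcal M\Phi\|}{\Lambda^{3/2}}\lesssim\ell^3\Lambda^{-1/4}.$$

The first two terms in (29) are therefore $O(\ell^4\Lambda^{-1/4})=O(\ell^{-1})$. The third is $O(\ell^4/\Lambda)$ by (16).

For the last term, (28) gives $A^-\Phi=\sum_qqJ_q(t)e^{iq\cdot y}\Phi^q$, and similarly for $c(q^2S)\Phi$. By (8), (16) and (27), $\|I^-\Phi\|\lesssim\ell^2/(1+\Lambda t)$. The time integral of this is $O(\ell^2h/\Lambda)$.

Now apply Proposition 5. The vector $WX\Phi$ is tame with norm $O(\ell^{-1})$, so by Lemma 4 it can be dropped at both times $0$ and $t$. ∎

*Proof of the Theorem.* By Proposition 7 and Lemma 4, $\mu_t$ agrees with the reduced density matrix of $W\Phi(t)$ up to $O(\ell^{-1})$ in trace norm. It remains to remove $W$.

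Put $\mathcal L=\sum_qJ_q(0)\delta_q$ and $\mathcal D'=e^{\mathcal L}$. The map $e^{x\mathcal L}$, $x\ge0$, is an average of unitary conjugations. For a bounded tracer operator $O$ and $0\le x\le1$, define

$$W_x=e^{x(c(S)-c^*(S))},\qquad O_x=e^{(1-x^2)\mathcal L}O,\qquad f(x)=\langle W_x\Phi,O_xW_x\Phi\rangle.$$

Then

$$f'(x)=\big\langle W_x\Phi,\big([O_x,c(S)-c^*(S)]-2x\mathcal LO_x\big)W_x\Phi\big\rangle.$$

By (28), for fast $j$,

$$c_jW_x\Phi=S_j\big(e^{-i\omega_jt}W_x\Phi^{q_j}-xe^{-iq_j\cdot y}W_x\Phi\big).$$

The second summand contributes $x\mathcal LO_x$ to each of the two commutators, and these cancel the last term of $f'$. The first summand leaves

$$|f'|\le4\|O\|\sum_q|J_q(t)|\lesssim\|O\|/\ell\qquad\text{for } t\ge1/\ell.$$

Comparing $f(1)$ with $f(0)$ and using (26),

$$\big\|\mu_t-\mathcal D'\big(\mathbb E\operatorname{Tr}_{\rm bos}|\varphi_Q(t)\rangle\langle\varphi_Q(t)|\big)\big\|_{\rm tr}\lesssim\ell^{-1},\qquad \mathbb E|\chi_Q\rangle\langle\chi_Q|=\mathcal D'(\mu_0). \tag{30}$$

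By (8), replacing $\mathcal D'$ with $\mathcal D$ costs $O(\lambda^2h)$ in trace norm, and $O(\lambda^2h|r|)$ in a characteristic function at $(\xi,r)$. By (27), $\mathbb E\bar u\lesssim|p_0|+\lambda\sqrt\ell+h^3$ and $\mathbb Eu^2\lesssim\Lambda$.

Averaging (18) now gives (11). Averaging (17) bounds the left side of (10) by $C(w+w^2+\ell^{-1})$, where $w=\lambda zh^{3/2}(|p_0|+\sqrt\ell)^{1/2}$. That left side is at most $2$, so $w^2$ may be dropped. This proves (10). ∎

## Outlook

The kick $\zeta$ in (12) is the recoil from fast pairs emitted when the interaction is switched on. It sets the tracer in motion and is then damped. The kick $\zeta'$ comes from the cloud of virtual pairs that accompanies the tracer, and it does not affect the position.

The proof is restricted to an ideal gas at zero temperature, smooth potentials and bounded times. Its error bounds decay only logarithmically in $k_F$, and we do not claim that they are optimal. Interacting fermions, and the late stage in which the tracer has slowed to momenta of order one, are not treated.

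## Appendix

**Proof of Lemma 1.** At fixed $k_F$ and as $L\to\infty$, sums over pairs converge to integrals, uniformly for times up to $T$. The only singular summand, $(G^<)^2/\omega$, is treated at the end.

Fix $q\ne0$ and use the variables $\omega=2p\cdot q+q^2$ and $\epsilon=k_F^2-p^2$. Cylindrical coordinates around $q$ give $d^3p=\frac\pi{2|q|}d\omega\,d\epsilon$. Hence the weight $G_j^2$ becomes $\lambda^2\nu_q\,d\omega\,d\epsilon$ on the region

$$0\le\epsilon\le\min\{\omega,\epsilon_q(\omega)\},\qquad \epsilon_q(\omega)=\Big(k_F^2-\frac{(\omega-q^2)^2}{4q^2}\Big)_+.$$

Slow pairs are those with $\epsilon\le\Lambda$ and $\omega-\epsilon\le\Lambda$. The density in $\omega$ is always at most $\omega$, and it vanishes for $\omega>2k_F|q|+q^2$. This gives (9).

If $4\Lambda/k_F\le|q|\le k_F/2$, then $\epsilon_q(\omega)\ge\omega$ for all $\omega\le k_F|q|/2$. The slow density is then exactly $\theta(\omega)$, and the fast density $\theta_q^>$ satisfies

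$$\int\theta_q^>(\omega)\,\omega^{-2}d\omega=\ln(k_F|q|/\Lambda)+O(1).$$

The remaining $q$ have total weight $\sum\langle q\rangle^n\nu_q=O(\Lambda^2/k_F^2)$. This proves (7) and the first part of (8).

The function $\theta_q^>/\omega^2$ is bounded by $1/\Lambda$. It is piecewise rational, with a bounded number of pieces of bounded degree. Its variation is therefore $O(1/\Lambda)$, and its Fourier transform is $O(1/(\Lambda t))$. With the bound at $t=0$, this proves the second part of (8).

For the singular summand, note that $\omega_j\ge(2\pi/L)^2$. With constants depending on $k_F$, the shell $|k^2-k_F^2|\le\delta$ contains $O(\delta L^3)$ lattice points if $1/L\le\delta\le1$. For $(2\pi/L)^2\le\delta\le1/L$ it contains $O(\delta L^{3+\varepsilon})$ points, by the classical bound $O(m^{1/2+\varepsilon})$ on the number of representations of $m$ as a sum of three squares.

A dyadic decomposition shows that pairs with $\omega_j\le\delta$ contribute $O(\delta+L^{2\varepsilon-1})$ to $\sum_j\langle q_j\rangle^nG_j^2/\omega_j$. So this sum also converges to its integral. ∎

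**Proof of Lemma 2.** The first claim follows from $1+|k^2-p^2|\lesssim k_Fd_p\langle k-p\rangle^2$. The others rest on

$$L^{-3}\sum_k\frac{\langle k-p\rangle^{-5}}{1+|k^2-p^2|}\lesssim\frac{\ell\,d_p}{k_F}. \tag{31}$$

This is trivial for $d_p\ge k_F/2$. Otherwise $p$ lies in a compact set, on which the sum converges uniformly to the integral. Put $x=|k|-|p|$. The integral of $\langle k-p\rangle^{-5}$ over the sphere of radius $|k|$ is $O(\langle x\rangle^{-2})$, and $|k^2-p^2|\ge k_F|x|/2$. Integration over $x$ gives (31).

For a product of a regular and a tame kernel, apply (31) to the intermediate momentum $k'$. Use $\langle k-p\rangle\lesssim\langle k-k'\rangle\langle k'-p\rangle$ and $d_{k'}\lesssim d_p\langle k'-p\rangle$. For two tame kernels, use in addition $|k^2-p^2|\le|k^2-k'^2|+|k'^2-p^2|$.

On pairs, $d_p$ and $d_k$ are at most $1+|k-p|$. The bound on $\|g\|_{\rm op}$ then follows from (31) and Schur's test. The bound on $\|g\|$ follows from the pair density above, since $\int_0^{2k_F|q|+q^2}\omega(1+\omega)^{-2}d\omega\lesssim\ell+|q|$. ∎
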